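\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{qn}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fr}{Fra\"{i}ss\'{e}}

\subjclass[2020]{05C55, 05D10, 03C15}
\keywords{sunflower, delta-system, canonical Ramsey property, greedy colouring}

\title{Structured sunflowers via greedy colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite structure $M$ has the \emph{infinite sunflower property} if, however its points are represented by distinct sets of a fixed finite size $k$, some copy of $M$ is represented by a sunflower. Sullivan and Winkel proved that, for countable ultrahomogeneous relational structures with strong amalgamation, this property is equivalent both to its special case $k=2$ and to the canonical infinite point-Ramsey property. We give a short proof which uses none of these hypotheses on $M$. It consists of $k+1$ applications of the canonical property, the last of them to a greedy colouring of a graph of bounded degree. The same argument works for every class of finite structures, and shows that the finite sunflower property is equivalent to the canonical point-Ramsey property, as Sullivan and Winkel conjectured.
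\end{abstract}

\maketitle

\section{Introduction}

A collection of sets is a \emph{sunflower} with \emph{core} $c$ if $u\cap v=c$ whenever $u$ and $v$ are distinct members of it. Sets of size $k$ will be called \emph{$k$-sets}. The subject begins with the sunflower lemma of Erd\H{o}s and Rado:

\begin{fact*}[\cite{ER60}]
Fix $k\in\N_+$. Among infinitely many $k$-sets there are infinitely many which form a sunflower. For each $b\in\N_+$, every sufficiently large finite collection of $k$-sets has $b$ members which form a sunflower.
\end{fact*}

Ackerman, Karker and Mirabi \cite{AKM25} asked what happens when the collection carries a first-order structure and the sunflower must have a prescribed isomorphism type. We use the terminology of Sullivan and Winkel \cite{SW26}. Languages are arbitrary throughout, and a \emph{copy} of $B$ in $C$ is a substructure of $C$ isomorphic to $B$.

\begin{defn}[\cite{AKM25}]
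Let $k\in\N_+$. A \emph{structure on $k$-sets} is a structure whose points are $k$-sets. We call it a sunflower if its domain is one.
\begin{enumerate}[label=(\alph*)]
\item An infinite structure $M$ has the \emph{infinite $k$-sunflower property} if, in every structure on $k$-sets isomorphic to $M$, some copy of $M$ is a sunflower.
\item A class $\K$ of finite structures has the \emph{finite $k$-sunflower property} if every $B\in\K$ has a \emph{witness} $C\in\K$: in every structure on $k$-sets isomorphic to $C$, some copy of $B$ is a sunflower.
\end{enumerate}
In both cases we omit $k$ from the name when the property holds for all $k\in\N_+$.
\end{defn}

\subsection*{Canonical Ramsey properties}

Every function on $\omega$ is constant or injective on an infinite subset. This is the simplest case of the canonical Ramsey theorem \cite{ER50}, and its structural form is as follows.

\begin{defn}
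A \emph{colouring} of a structure is any function on its domain. We write $C\to B$ if every colouring of $C$ is constant or injective on some copy of $B$ in $C$.
\begin{enumerate}[label=(\alph*)]
\item An infinite structure $M$ has the \emph{canonical infinite point-Ramsey property} if $M\to M$.
\item A class $\K$ of finite structures has the \emph{canonical point-Ramsey property} if for every $B\in\K$ there is $C\in\K$ with $C\to B$.
\end{enumerate}
\end{defn}

The relation $C\to B$ depends only on the isomorphism types of $B$ and $C$. When $C$ is countable, colours can be renamed to lie in $\omega$, so these definitions agree with \cite[Def.\ 1.5]{SW26}.

\subsection*{Main results}

\begin{thmA}
For any infinite structure $M$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the infinite sunflower property;
\item the infinite $2$-sunflower property;
\item the canonical infinite point-Ramsey property.
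\end{enumerate}
\end{thmA}

\begin{thmB}
For any class $\K$ of finite structures, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the finite sunflower property;
\item the finite $2$-sunflower property;
\item the canonical point-Ramsey property.
\end{enumerate}
\end{thmB}

For countable ultrahomogeneous relational $M$ with strong amalgamation, Theorem A is \cite[Thm.\ A]{SW26}. Theorem B contains \cite[Thm.\ B]{SW26} (see Remark \ref{r:very}), and it proves the two assertions about sunflowers in \cite[Conj.\ 4.1]{SW26}.

The substantial implication in each theorem is (iii)$\implies$(i). We list the elements of each $k$-set, and use (iii) to make each of the $k$ coordinates constant or injective. The resulting collection is a union of at most $k^2$ sunflowers, and one more use of (iii) finds the desired copy inside one of them.

\subsection*{Structure of the paper}

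Section \ref{s:inf} contains two short lemmas and the proof of Theorem A. Section \ref{s:fin} proves Theorem B from the same lemmas, and Section \ref{s:qns} records a question that we do not settle. No result from the literature is used in the proofs.

\subsection*{The relationship to previous results}

The proof of \cite[Thm.\ A]{SW26} passes through two further properties of $M$, local replicability and the galah property. Ultrahomogeneity and strong amalgamation are used to show that both are equivalent to (iii) \cite[Prop.\ 2.15]{SW26}. The sunflower is then found by induction on $k$, using the extension property and indivisibility, as in \cite[Thm.\ 18]{AKM25}. An unpublished variant for certain structures of larger cardinality, due to Ackerman, Karker and Mirabi, is reported in \cite[Rem.\ 2.18]{SW26}; it also involves local replicability. Our proof needs neither auxiliary property, and involves no types, no amalgamation and no point-by-point construction of a copy of $M$. We do not reprove the two auxiliary characterisations. They remain useful for deciding examples, as in the work of Liao \cite{Lia26}, where the finite conjecture is recorded as open.

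Several of our ingredients are borrowed. The implication (ii)$\implies$(iii) is proved as in \cite[Lem.\ 2.16]{SW26}, by a coding that already appears in \cite{AKM25}; Liao \cite{Lia26} notes that its finite form holds for arbitrary classes. Colouring a $k$-set by one of its coordinates is an idea from \cite[Sect.\ 3]{SW26}. The obstacle identified there is that injectivity does not stop one coordinate of a set from equalling a different coordinate of another set, and a stronger Ramsey property is assumed in order to exclude this. Our contribution is to observe that, once all coordinates are constant or injective, such coincidences form a graph of bounded degree, so that the original Ramsey property suffices to remove them. Greedy colouring is of course standard, and the device of separating boundedly many conflicts by a finite partition is familiar from the theorem of de Bruijn and Erd\H{o}s on set mappings \cite{dBE51}.

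\section{The infinite sunflower property for arbitrary structures}\label{s:inf}

\subsection{Partitioning into sunflowers}

The first lemma concerns sets alone.

\begin{lem}\label{l:partition}
Let $k\in\N_+$, and let $F$ be a collection of $k$-sets, with each $v\in F$ enumerated as $v=\{v_0,\dots,v_{k-1}\}$. Suppose that for each $i<k$ the coordinate map $v\mapsto v_i$ is constant or injective on $F$. Then $F$ has a colouring with at most $k^2$ colours in which every colour class is a sunflower.
\end{lem}

\begin{proof}
Let $c$ be the set of values of the constant coordinate maps, so that $c\subseteq v$ for all $v\in F$. Call distinct $u,v\in F$ \emph{neighbours} if they share an element outside $c$. An element outside $c$ can be a value only of the injective coordinate maps, and each of these takes it at most once, so it lies in at most $k$ members of $F$. Hence each $v\in F$ has at most $k(k-1)<k^2$ neighbours.

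Well-order $F$, and give each member in turn the least colour in $\{0,\dots,k^2-1\}$ not given to an earlier neighbour. Distinct members of the same colour are not neighbours, so their intersection is exactly $c$.
\end{proof}

\begin{eg}
Both coordinate maps are injective on the collection of pairs $\{n,n+1\}$, $n<\omega$, listed in increasing order. This collection is not a sunflower, but the parity of $n$ splits it into two sunflowers.
\end{eg}

\subsection{Characterising the infinite sunflower property}

The second lemma is the argument of \cite[Lem.\ 2.16]{SW26}, stated so as to serve for both theorems.

\begin{lem}\label{l:coding}
Let $B$ and $C$ be structures. Suppose that in every structure on $2$-sets isomorphic to $C$, some copy of $B$ is a sunflower. Then $C\to B$.
\end{lem}

\begin{proof}
Given a colouring $\chi$ of $C$, rename each point $v$ as the $2$-set $\{(0,v),(1,\chi(v))\}$. Distinct points receive distinct sets, and these sets intersect exactly when the points have the same colour. By assumption some copy of $B$ becomes a sunflower. On this copy, $\chi$ is constant if the core is non-empty and injective if the core is empty.
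\end{proof}

\begin{proof}[Proof of Theorem A]
(i)$\implies$(ii) holds by definition, and (ii)$\implies$(iii) is Lemma \ref{l:coding} with $B=C=M$.

(iii)$\implies$(i): Let $N_0\cong M$ be a structure on $k$-sets, and enumerate each $v\in N_0$ as $\{v_0,\dots,v_{k-1}\}$. For $i=0,\dots,k-1$ in turn, apply (iii) to the colouring $v\mapsto v_i$ of $N_i$, obtaining a copy $N_{i+1}\subseteq N_i$ of $M$ on which this colouring is constant or injective. All $k$ coordinate maps are then constant or injective on $N_k$.

By Lemma \ref{l:partition}, there is a colouring of $N_k$ with finitely many colours whose classes are sunflowers. By (iii), it is constant or injective on some copy $S\subseteq N_k$ of $M$. As $S$ is infinite, the colouring is not injective on $S$. So $S$ lies in one colour class, and is a sunflower.
\end{proof}

\section{The finite sunflower property}\label{s:fin}

In the finite case the argument is the same, once $B$ has been enlarged to have more points than there are colours in Lemma \ref{l:partition}.

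\begin{proof}[Proof of Theorem B]
Again (i)$\implies$(ii) holds by definition, and (ii)$\implies$(iii) follows from Lemma \ref{l:coding}.

(iii)$\implies$(i): Fix $k\in\N_+$ and $B\in\K$. If $|B|\leq 2$ then $B$ is its own witness, since any collection of at most two sets is a sunflower. So let $|B|\geq 3$, and use (iii) to choose $C_0=B,C_1,C_2,\dots$ in $\K$ with $C_{j+1}\to C_j$ for all $j$.

Each $C_{j+1}$ contains a copy of $C_j$, and is strictly larger than $C_j$. Indeed, otherwise the only copy would be $C_{j+1}$ itself, and colouring one point red and the rest blue would contradict $C_{j+1}\to C_j$. Thus, putting $m=k^2$, the structure $C_m$ contains a copy of $B$ and has more than $k^2$ points.

We show that $C_{m+k+1}$ is a witness for $B$. Let $N_0\cong C_{m+k+1}$ be a structure on $k$-sets, and enumerate each of its points. For $i=0,\dots,k-1$ in turn, choose a copy $N_{i+1}\subseteq N_i$ of $C_{m+k-i}$ on which $v\mapsto v_i$ is constant or injective. By Lemma \ref{l:partition}, the structure $N_k\cong C_{m+1}$ has a colouring with at most $k^2$ colours whose classes are sunflowers. This colouring is constant or injective on some copy $S$ of $C_m$, and it is not injective there because $|S|>k^2$. So $S$ is a sunflower, and hence so is any copy of $B$ in $S$.
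\end{proof}

\begin{rem}\label{r:very}
The two parts of \cite[Thm.\ B]{SW26} concern a \Fr{} class $\K$. The first is our implication (ii)$\implies$(iii). The second derives (i) from the \emph{very canonical point-Ramsey property} \cite[Def.\ 3.2]{SW26}. This property requires, for each $B\in\K$ and $s\in\N_+$, a structure $C\in\K$ divided into $|B|$ parts with the following feature: given any $s$ colourings of $C$, either one of them is constant on a copy of $B$, or all of them are injective on a single copy of $B$ meeting every part. Taking $s=1$ gives $C\to B$, so the second part follows from our implication (iii)$\implies$(i).
\end{rem}

\section{Further questions}\label{s:qns}

One assertion of \cite[Conj.\ 4.1]{SW26} is not addressed by our argument. It was proposed as a route to the finite sunflower property and is no longer needed for that purpose, but it makes sense as a question about Ramsey properties alone.

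\begin{qn}[Sullivan and Winkel]
Does the canonical point-Ramsey property imply the very canonical one for every \Fr{} class?
\end{qn}

\end{document}
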